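# Infinite families of regular solutions and the critical coupling in $f(T)$-Yang-Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static, spherically symmetric, purely magnetic $SU(2)$ Yang-Mills fields in covariant $f(T)$ gravity by analytic methods. For $f(T)=T+\alpha_1T^2/2$ with $\alpha_1\ge0$ we prove that there is a single critical coupling $\alpha_*$. Below it there is a regular, asymptotically flat solution with $n$ nodes for *every* $n\ge1$. At and above it there is *no* regular solution. The value $\alpha_*$ is determined by one first order equation, and $4.02<\alpha_*\le81/16$. We also prove that the infinite family persists for every smooth $f$ which is close to $T$ on a fixed bounded interval. The finite number of solutions reported in earlier numerical work is therefore not a general feature of nonlinear $f(T)$, and the conjecture that a sufficiently high power of $T$ removes all regular solutions is false.

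## 1 Introduction

General relativity can be recast as a theory of torsion whose Lagrangian is the torsion scalar $T$. This formulation is called the teleparallel equivalent of general relativity (TEGR). Replacing $T$ by a nonlinear function $f(T)$ gives a different theory which still has second order field equations. It has been applied widely in cosmology [1], and also to fluid and boson stars [2] and to Maxwell fields [3].

In general relativity, non-Abelian fields support the regular solutions found by Bartnik and McKinnon [4]. The existence of one such solution for each number of nodes of the gauge potential was proved in [5]–[7], and the subject is reviewed in [8]. Non-Abelian solitons have also been constructed numerically in curvature based modifications of gravity [9], [10].

The closest work to ours, and the only study of this problem in $f(T)$ gravity known to us, is by DeBenedictis and Ilijić [11]. They integrated the equations numerically for
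$$f(T)=T+\frac{\alpha_1}{2}T^2+\frac{\alpha_2}{6}T^3. \tag{1}$$
They reported finitely many magnetic solutions at nonzero coupling, and none beyond certain cutoffs, estimated as $4.2$ for positive $\alpha_1$. They also conjectured that a sufficiently high power of $T$ leaves no regular magnetic solution.

Here we treat the magnetic problem rigorously and find the following.

- For $\alpha_1\ge0$ and $\alpha_2=0$, every node number occurs if $\alpha_1<\alpha_*$, and none occurs if $\alpha_1\ge\alpha_*$ (Theorem 1). This proves that the cutoff exists and characterizes it exactly. It also shows that the number of solutions on this half-line is never finite and nonzero.
- Every node number occurs for all sufficiently small deformations of TEGR, of either sign and any order in $T$ (Theorem 2). This disproves the conjecture.

The shooting strategy is that of [5]–[7]. From [7] we also take the radial variable $\tau$, and the bound $h<2$ below generalizes an inequality found there. The energy function $H$ is standard in this subject. A limit of large shooting parameter governed by the highest order term of the action was studied for higher dimensional Yang-Mills models in [12]. The new ingredients are the estimates for nonlinear $f$ and a comparison of every solution with one solution of the pure $T^2$ theory.

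### 1.1 Covariant $f(T)$ gravity in spherical symmetry

We use the conventions of [11], with Newton's constant and the gauge coupling $e$ set to one. Thus $\alpha_1$ and $\alpha_2$ stand for $e^2\alpha_1$ and $e^4\alpha_2$. The action and line element are
$$S=\frac1{16\pi}\int\big(f(T)+\mathcal F_{i\mu\nu}\mathcal F^{i\mu\nu}\big)\sqrt{-g}\,d^4x, \tag{2}$$
$$ds^2=-A^2(r)\,dt^2+B^2(r)\,dr^2+r^2d\Omega^2. \tag{3}$$
The tetrad is diagonal and is accompanied by the inertial spin connection of [13]. The torsion scalar is then
$$T=\frac{2y(2k-y)}{r^2},\qquad N:=\frac1B,\quad y:=1-N,\quad k:=\frac{rNA'}{A}. \tag{4}$$
Throughout, $f$ is smooth, $F:=df/dT$, $f(0)=0$ and $F(0)=1$.

## 2 The $f(T)$-Yang-Mills system

For the magnetic ansatz with gauge potential $w(r)$, the action reduces to a multiple of
$$\int AB\left[r^2f(T)+\frac{4w'^2}{B^2}+\frac{2(1-w^2)^2}{r^2}\right]dr. \tag{5}$$
Let a dot denote $d/d\tau$, where $d\tau=B\,dr/r$, so that $\dot r=Nr$ and $\dot A=kA$. Define
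$$\sigma=N-k,\quad P=(1-w^2)^2,\quad H=2\dot w^2-P,\quad X=Fy,\quad Z=F(k-y). \tag{6}$$
Writing (5) in terms of proper radial distance and varying $A$, $r$ and $w$ gives
$$(ArX)^{\textstyle\cdot}=Ar\left[\frac{r^2f}{4}+\frac{2\dot w^2+P}{2r^2}\right], \tag{7i}$$
$$(AZ)^{\textstyle\cdot}=A\left[yZ-\frac{r^2f}{2}+\frac{P}{r^2}\right], \tag{7ii}$$
$$\ddot w=\sigma\dot w-w(1-w^2). \tag{7iii}$$
Variation of $B$ in (5) gives the constraint
$$\mathcal C:=r^2\left(\tfrac12f-TF\right)+2Z-H/r^2=0. \tag{8}$$
These are the $tt$, angular, Yang-Mills and $rr$ equations of [11]. The quantity $-2A\,\mathcal C$ is the conserved energy of (7), so the constraint is preserved.

The nonlinearity of $f$ is measured by
$$\theta=1-\frac{f}{TF},\qquad \chi=\frac{TF_T}{F}. \tag{9}$$
We treat two classes of Lagrangians together:

- **Class Q:** $f=T+\alpha T^2/2$ with $\alpha=\alpha_1>0$. For $T\ge0$ we have $\chi=2\theta\in[0,1)$.
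- **Class S:** $|F-1|+T|F_T|\le\varepsilon$ for all $T\ge0$, where $\varepsilon$ is a sufficiently small absolute constant.

In both classes $F\ge\frac12$, $|\theta|<\frac12$ and $1+2\chi>0$ for $T\ge0$. Since $d(TF^2)/dT=F^2(1+2\chi)$, the relation $TF^2=2X(X+2Z)/r^2$ determines $T$ smoothly. Hence (7) is a regular system for $r>0$ and $T\ge0$, even where $N=0$.

Now put
$$Y=r^2Fy,\qquad h=k/y,\qquad D=(2-h)Y.$$
The constraint becomes
$$H=Y\big[2(h-1)-(1+\theta)(2h-1)y\big]. \tag{10}$$
With its help, equations (7) give
$$\dot Y=2\dot w^2+ND, \tag{11i}$$
$$\dot D=\sigma D+(1-2\theta)(2h-1)yY, \tag{11ii}$$
$$\dot H=4\sigma\dot w^2. \tag{11iii}$$

We also need the rates of change of $h$, $T$ and $y$. Let
$$J=2\dot w^2/Y,\qquad \omega=J-(h-1)N,\qquad \Gamma=h^2-1-2\theta(2h-1).$$
Differentiating $h=2-D/Y$, $TF^2=2(2h-1)Y^2/r^6$ and $y=Y/(r^2F)$ yields
$$\dot h=(2-h)\omega-y\Gamma, \tag{12i}$$
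$$(1+2\chi)\frac{\dot T}{T}=\frac{2(h+1)\omega-2y\Gamma}{2h-1}-4N, \tag{12ii}$$
$$\frac{\dot y}{y}=\omega-N-\chi\frac{\dot T}{T}. \tag{12iii}$$

## 3 Solutions

By a *regular solution* we mean functions $A>0$, $B>0$ and $w\not\equiv1$, smooth on $0\le r<\infty$, which solve the field equations and obey:

- **At the center:** $B=w=1$ and $A'=B'=w'=0$.
- **At infinity:** $|w|\to1$, $A$ has a finite positive limit, and $B=1+M/r+o(1/r)$.

A *node* is a zero of $w$. Nodes are simple by uniqueness for (7iii). Below, $c$ and $C$ denote positive constants independent of $b$ and $f$, and
$$x=1-w,\qquad q=-\dot w,\qquad R^2=w^2+\dot w^2.$$

### 3.1 Initial conditions and asymptotics

The shooting parameter $b$ is defined by $w=1-br^2+o(r^2)$. By (7iii), a critical point of $|w|$ is a strict maximum if $0<|w|<1$ and a strict minimum if $|w|>1$. A solution which enters $|w|>1$ therefore moves monotonically away from $|w|=1$, which excludes $b<0$. If $b=0$ then $w\equiv1$, because $x$ solves a linear equation with indicial exponents $2$ and $-1$ at $r=0$. We therefore take $b>0$.

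**Lemma 1.** *For each $b>0$ there is exactly one solution with a regular center and $A(0)=1$. It depends continuously on $b$, and on $\alpha$ in class Q. While $(b+b^2)r^2\le c$, each of*
$$\xi_1=\frac{x}{br^2},\quad \xi_2=\frac{q}{2br^2},\quad \xi_3=\frac{X}{2b^2r^2},\quad \xi_4=\frac{Z}{2b^2r^2}$$
*equals $1+O\big((b+b^2)r^2\big)$, uniformly in $f$.*

*Proof.* Equations (7) form a smooth autonomous system in $(r^2,\xi)$. For bounded $\xi$ it reads $(r^2)^{\textstyle\cdot}=2Nr^2$ and
$$\dot\xi_1=2(\xi_2-\xi_1),\quad \dot\xi_2=\xi_1-\xi_2,\quad \dot\xi_3=\xi_1^2+2\xi_2^2-3\xi_3,\quad \dot\xi_4=2\xi_1^2-2\xi_4,$$
up to errors $O((b+b^2)r^2)$. The errors are uniform in $f$ because $F\ge\frac12$ and $r^2f=2(1-\theta)y(X+2Z)$.

The equilibrium $r^2=0$, $\xi_i=1$ has eigenvalues $2,0,-2,-3,-3$. Its unstable manifold is a smooth graph over $r^2$ and depends continuously on parameters. Along it $A\,\mathcal C$ is constant and tends to zero at the center, so (8) holds.

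Conversely, a regular center has bounded $\xi$ with $\xi_1,\xi_2\to1$. Integrating the equations for $\xi_1+2\xi_2$, $\xi_1-\xi_2$, $\xi_3$ and $\xi_4$ from $\tau=-\infty$ gives the stated estimate. This places the solution on the unstable manifold. ∎

We call this solution the *orbit* $b$.

**Lemma 2.** *As long as $N\ge0$, the function $Y$ is positive and nondecreasing, and $\frac34<h<2$. Consequently $0<T\le6y^2/r^2$ and $-2\le\sigma\le1$. As long as also $|w|\le1$, we have $H\ge-1$ and $|\dot w|<3$.*

*Proof.* Near the center $Y>0$ and $h\to2$. While $Y>0$ and $h>\frac34$, equation (11ii) shows that $AD/r$ increases from zero. Thus $h<2$, and $\dot Y\ge0$ by (11i). At $h=\frac34$ we would have $\omega\ge0$ and $\Gamma=-\frac7{16}-\theta<0$, so $\dot h>0$. This value is therefore never reached.

If $|w|\le1$ then $2\dot w^2\le H+1$, and (11iii) gives $(\sqrt{H+1})^{\textstyle\cdot}\le\sqrt2\,|\dot w|$. Each interval on which $w$ is monotone begins with $H\le0$. Hence $\sqrt{H+1}\le1+2\sqrt2$, which gives $|\dot w|<3$. ∎

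An orbit thus cannot blow up at finite $\tau$ while $N\ge0$ and $|w|\le1$. At $N=0$ the bracket in (10) equals $-1-\theta(2h-1)$, so
$$H\le-Y/2\qquad\text{when }0\le N\le c. \tag{13}$$
On the other hand, $H=2\dot w^2>0$ at $|w|=1$. Exactly one of the following therefore occurs.

- The orbit **escapes**: it reaches $|w|=1$, with $\dot w\ne0$, while $N>0$. Nearby orbits then escape with the same number of nodes.
- The orbit **crashes**: it reaches $N=0$ while $|w|<1$.
- The orbit **persists**: $N>0$ and $|w|<1$ for all $\tau$.

Let $\Sigma_n$ be the set of $b>0$ whose orbit either escapes or is regular, and has at most $n$ nodes.

**Lemma 3.** *An orbit in $\Sigma_n$ obeys $R\ge\rho_n:=\frac14e^{-2\pi(n+1)}$.*

*Proof.* Write $w=R\cos\varphi$ and $\dot w=-R\sin\varphi$. Then
$$2\dot\varphi-\dot R/R=2+\sigma(2\sin\varphi\cos\varphi-\sin^2\varphi)-w^2(2\cos^2\varphi-\sin\varphi\cos\varphi).$$
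For $-2\le\sigma\le1$ the second term is at least $-(1+\sqrt5)/2$. For $R\le\frac14$ the last term is at least $-\frac3{16}$. The right side is then positive.

If $R<\rho_n$ somewhere, $R$ must later return to $\frac14$. During this return $\varphi$ increases by more than $(n+1)\pi$, which produces at least $n+1$ nodes. ∎

To control the far region we use $\mu=Y/r$. By (10), $(h-1)Y\ge H/2\ge-\frac12$. Hence, while $N\ge0$ and $|w|\le1$,
$$\dot\mu=\frac{2\dot w^2-N(h-1)Y}{r}\le\frac{19}{r},\qquad y\le\frac{2\mu}{r}. \tag{14}$$

**Lemma 4.** *A persisting orbit with finitely many nodes and $\inf R>0$ is a regular solution with $M>0$. On every regular solution $H\to0$, $\sigma\to1$ and $Y/r^2\to0$.*

*Proof.* After the last node all critical points of $|w|$ are strict maxima, so $w$ is eventually monotone and has a limit. Since $\ddot w$ is bounded, $\dot w\to0$. By (7iii) the limit is $0$ or $\pm1$, and $\inf R>0$ excludes $0$. Thus $H\to0$.

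By (13), $N>c$ for large $\tau$, so $r$ grows exponentially. By (14), $\mu$ has a finite limit $M$. Hence $y$ and $k$ are $O(1/r)$, $T\to0$, $ry\to M$, and $\ln A$ converges. Finally $M>0$, because $AD/r$ is positive and increasing while $D<2Y$.

A regular solution satisfies the hypotheses, so the last assertion follows as well. ∎

On these solutions the orthonormal components of the field strength, torsion and curvature are finite at the center by Lemma 1. They vanish at infinity because $\dot w$, $y$, $k$ and, by (12), $\dot y$ and $\dot k$ stay bounded.

**Lemma 5.** *If $b$ gives a regular solution with $n$ nodes, a neighborhood of $b$ lies in $\Sigma_{n+1}$. All $b\le c$ escape with one node.*

*Proof.* By Lemma 4 and continuity, each nearby orbit has $n$ nodes and $N>0$ up to a point where
$$r=r_0>40,\qquad Y<r_0^2/40,\qquad \tfrac12<|w|<1,\qquad H>-\tfrac1{100}.$$
Follow the orbit from there while $|w|\le1$. As long as $y\le\frac16$, (14) gives $\mu\le r_0/40+23/r_0$, and hence $y<\frac1{12}$. So $y$ never reaches $\frac16$. It follows that $\sigma>\frac12$ and that $H$ increases.

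If there is no further node, the orbit escapes or is regular by Lemma 4. Otherwise $|w|$ falls from $\frac12$ to $0$. There $\dot w^2=(H+P)/2\ge\frac14$, so $H$ gains at least $\frac12$ by (11iii). After this node $H$ is positive and increasing, and the orbit escapes with $n+1$ nodes.

By Lemma 1, the same argument applies with $n=0$ to small $b$. A node must then occur, since $w$ decreases initially and cannot turn while it is positive. ∎

**Lemma 6.** *Let $b$ be large and let $N>0$ until $x=\frac15$. On this stretch*
$$x/2\le q\le2x,\qquad Y\ge x^2/2,\qquad r^2\le Cb^{-1/5}.$$

*Proof.* The ratio $z=q/x$ tends to $2$ at the center and obeys $\dot z=\sigma z+w(1+w)-z^2$. Here $\frac{36}{25}\le w(1+w)\le2$. The right side is positive at $z=\frac12$ and negative for $z>2$, so $\frac12\le z\le2$. Then (11i) gives $Y\ge\int2q\,dx\ge x^2/2$.

Since $N+k\le2$,
$$\left(\ln\frac{qx}{r^2}\right)^{\textstyle\cdot}=z+\frac{w(1+w)}{z}-(N+k)\ge\frac25\ge\frac15(\ln x)^{\textstyle\cdot}.$$
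At a radius which is a small fixed multiple of $1/b$, Lemma 1 gives $qx/r^2\ge c$ and $x\le C/b$. Hence $qx/r^2\ge cb^{1/5}$ at $x=\frac15$. Since $r$ is increasing, the bound on $r$ follows. ∎

Every orbit in $\Sigma_n$ reaches $x=\frac15$ with $N>0$. In class S we have $Y=r^2Fy\le2r^2$, which contradicts Lemma 6 for large $b$. There is thus an absolute constant $b_0$ such that
$$\Sigma_n\subset(0,b_0]\quad\text{for all }n\text{ in class S}. \tag{15}$$

It remains to exclude orbits which touch $N=0$ and then recover. The usual argument in general relativity rests on the null energy condition, and the term containing $\dot T$ in (12iii) spoils it. The following replacement is proved in the Appendix.

**Lemma 7.** *Let $f$ be in class Q, or in class S with $b\le b_0$. If the orbit crashes, then $N$ subsequently becomes negative before $|w|$ reaches $1$. In class Q, moreover, $\Gamma>0$ as long as $N\ge0$.*

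### 3.2 The solutions

**Proposition.** *In either class, if $n\ge1$ and $\Sigma_n$ is bounded, there is a regular solution with exactly $n$ nodes.*

*Proof.* The set $\Sigma_n$ is nonempty by Lemma 5. To see that it is closed in $(0,\infty)$, let $b_j\in\Sigma_n$ tend to $b>0$.

- The orbit $b$ cannot crash. If it did, Lemma 7 would force nearby orbits to crash.
- If it escapes, it has the same number of nodes as nearby orbits, so $b\in\Sigma_n$.
- If it persists, it has at most $n$ nodes and $R\ge\rho_n$, by continuity and Lemma 3. It is regular by Lemma 4, so $b\in\Sigma_n$.

Let $b_n=\max\Sigma_n$. Escape is an open condition, so the orbit $b_n$ is regular. If it had fewer than $n$ nodes, Lemma 5 would place a neighborhood of $b_n$ in $\Sigma_n$, contradicting maximality. ∎

### 3.3 The quadratic coupling

In class Q,
$$Y=r^2y+2\alpha(2h-1)y^3,\qquad \chi=2\theta=1-r^2y/Y. \tag{16}$$
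The equations for $(r^2,w,\dot w,Y,D)$ therefore extend smoothly to the invariant set $r=D=0$, $Y>0$. This set describes the scale invariant theory $f=\alpha T^2/2$. On it $h=2$ and $Y=6\alpha y^3$, and (10) and (11i) reduce to
$$\dot Y=2\dot w^2,\qquad H=H_a(Y):=2Y\big[1-(Y/a)^{1/3}\big],\qquad a:=\tfrac{128}{243}\alpha. \tag{17}$$

From here on a prime denotes $d/dx$, and $P=x^2(2-x)^2$. Equations (17) lead us to consider
$$Y_a'=\sqrt{2\max\{H_a(Y_a),0\}+2x^2(2-x)^2},\qquad Y_a(0)=0,\qquad 0\le x\le2. \tag{18}$$
We define the critical coupling by
$$\boxed{\;\alpha_*=\tfrac{243}{128}\,a_*,\qquad a_*=\min\{a>0:\;Y_a(2)=a\}.\;} \tag{19}$$

**Lemma 8.** *The number $a_*$ is well defined, and $2.12<a_*\le\frac83$. For $a<a_*$ the function $Y_a$ reaches $a$ at some $x<2$. The profile $Y_*=Y_{a_*}$ obeys $H_*:=H_{a_*}(Y_*)\le P$ on $[0,2]$.*

*Proof.* Solutions of (18) exist by Peano's theorem and are strictly increasing. The function $\zeta_a=(Y_a/a)^{1/3}$ obeys
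$$\zeta_a'=\frac23\left[\frac{\max\{1-\zeta_a,0\}}{a\zeta_a}+\frac{P}{2a^2\zeta_a^4}\right]^{1/2}.$$
The right side is nonincreasing in $\zeta_a$ and in $a$. This gives uniqueness and a comparison principle, and shows that $\zeta_a$ is continuous and nonincreasing in $a$.

Take the trial function $\tilde Y=a\Theta$ with $\Theta=x^2(3-x)/4$, and let $s=\Theta^{1/3}$. Since $\Theta(1-\Theta)=P\,[3+x(2-x)]/16$,
$$\tilde Y'^2-2H_a(\tilde Y)-2P=P\left[\frac{9a^2}{16}-\frac{ag}{4}-2\right],\qquad g=\frac{3+x(2-x)}{1+s+s^2}.$$
Clearly $g\ge1$. Also $g\le3$, because $s\ge(x/2)^{2/3}$ and $x(2-x)\le\min\{2x,1\}\le(2x)^{2/3}\le3s$.

For $a=\frac83$ the bracket is nonnegative, so $\zeta_a(2)\le1$. For $a=2.12$ it is at most $-0.0019$. Since $P(\lambda x)\le\lambda^2P(x)$ on $[0,2/\lambda]$, the function $a\Theta(\lambda x)$ is still a subsolution for $\lambda$ slightly above $1$. Thus $\zeta_a(2)>1$ for this $a$. The first two assertions follow.

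For the last assertion write $\zeta_*=\zeta_{a_*}$, $q_*=Y_*'/2$ and $\sigma_*=1-\frac43\zeta_*$, so that $H_*'=4\sigma_*q_*$. On $[\frac12,\frac32]$ we have
$$H_*\le\tfrac{27}{128}a_*\le\tfrac9{16}\le P.$$
Elsewhere consider $\Delta=\sqrt{H_*}-\sqrt P$, which vanishes at $x=0$ and $x=2$. Where $\Delta>0$ we have $q_*\le\sqrt{H_*}$ and
$$\Delta'=2\sigma_*q_*/\sqrt{H_*}-2(1-x).$$

For $x\le\frac12$, equation (18) gives $Y_*\ge\sqrt2(x^2-x^3/3)\ge x^2$. Hence $\zeta_*\ge\frac34x$ and $\sigma_*\le1-x$. So $\Delta'\le0$ wherever $\Delta>0$, and $\Delta$ cannot become positive. For $x\ge\frac32$, the bound $\sigma_*\ge-\frac13$ gives $\Delta'>0$ wherever $\Delta>0$. A positive value there would contradict $\Delta(2)=0$. ∎

**Theorem 1.** *Let $f=T+\alpha_1T^2/2$ with $\alpha_1\ge0$, and let $\alpha_*$ be given by (19), so that $4.02<\alpha_*\le81/16$.*

*(i) If $\alpha_1<\alpha_*$, there is a regular solution with exactly $n$ nodes for every $n\ge1$.*

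*(ii) If $\alpha_1\ge\alpha_*$, every orbit escapes with one node, and there is no regular solution.*

*Proof of (i).* The case $\alpha_1=0$ belongs to class S and follows from (15). Let $0<\alpha<\alpha_*$. By the Proposition it suffices to exclude a sequence $b_j\to\infty$ in $\Sigma_n$.

In class Q we have $\Gamma=(1-\chi)(2h-1)-h(2-h)$. Lemma 7 and (16) then give $D<r^2y(2-1/h)\le\frac32r^2$. By (11i),
$$0\le Y-\int_0^x2q\,dx\le\tfrac34r^2\qquad\left(x\le\tfrac15\right).$$

By Lemma 6, $r$ and $D$ tend to zero on $0\le x\le\frac15$ as $j\to\infty$. Along a subsequence, $Y$ converges there uniformly to a function $Y_\infty\ge x^2/2$. By (10) and (16), $H\to H_a(Y_\infty)$ for each $x>0$. Since $2q=\sqrt{2H+2P}\le4x$, dominated convergence shows that $Y_\infty$ solves (18) as long as $Y_\infty\le a$.

Now put $\tau=0$ at $x=\frac15$. The orbits converge on compact $\tau$-intervals to a solution on the invariant set $r=D=0$. This limit follows $Y_a$ until $Y=a$. Because $a<a_*$, this happens at some $x<2$, where $q>0$. Thereafter $Y>a$, and $H=H_a(Y)$ is negative and nonincreasing. Thus $|w|$ stays bounded away from $1$.

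The inequality $H\ge-1$ bounds $Y$. The limit solution is therefore global, with $\int\dot w^2d\tau<\infty$. Equation (7iii) then gives $\dot w\to0$ and $w(1-w^2)\to0$, so $R\to0$. For large $j$ the orbit $b_j$ thus reaches $R<\rho_n$ before escaping. This contradicts Lemma 3.

*Proof of (ii).* Along an orbit define $\delta=2-h>0$ and
$$\zeta:=1-\frac{H}{2Y}=\delta+\frac{(2+\chi)(3-2\delta)}{4}\,y. \tag{20}$$
While $\zeta<1$ we have $H>0$. Then $x$ increases, and $N>0$ by (13). We claim that
$$\zeta<\zeta_*(x)\qquad\text{for }0<x<2. \tag{21}$$
This holds near the center, where $\zeta=O(x)$ by Lemma 1 and $\zeta_*\ge cx^{2/3}$.

Suppose there is a first point with $\zeta=\zeta_*<1$. There $\zeta'\ge\zeta_*'=2q_*\zeta_*/(3Y_*)$. Computing $\zeta'$ from (11) gives
$$\frac{\zeta'}{\zeta_*'}=L\varrho\,\frac{q}{q_*},\qquad L=\frac3\zeta\left[(3-\delta)y-\zeta+\frac{\eta N\delta}{2}\right], \tag{22}$$
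where $\varrho=Y_*/Y$ and $\eta=H/(H+P)\le1$. We show that this ratio is less than $1$. We may assume $L>0$.

Put $v=4\zeta/(9y)$ and $v_0=(2+\chi)/3$. From (20) and $\zeta<1$ we get $\delta<1$ and $y<4/[3(2+\chi)]$. Therefore
$$\tfrac94(v-v_0)=\delta\left(\frac1y-\frac{2+\chi}{2}\right)>0.$$
Using this identity to eliminate $\delta/y$ from $L$ gives
$$vL=\ell-\tfrac13(4-\eta\chi)\delta,\qquad \ell:=2-\chi-3\left(1-\tfrac\eta2\right)(v-v_0).$$
Since $4-\eta\chi\ge2(2-\chi)\ge2\ell$, we have $vL\le\ell(1-\frac23\delta)$, and in particular $\ell>0$. By (16) and $\alpha\ge\alpha_*$, we also have $\varrho\le\chi v^3/(1-\frac23\delta)$. Hence
$$L\le\ell/v,\qquad L\varrho\le\ell\chi v^2. \tag{23}$$
At the contact point $H=H_*/\varrho$. Recall that $H_*\le P$, and consider two cases.

- **Case $\varrho\ge1$.** Here $q\le q_*$ and $\eta\le\frac12$, so
$$\chi+2v+\ell\le2+2v_0-\tfrac14(v-v_0)<4.$$
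The arithmetic-geometric mean inequality gives $\zeta'/\zeta_*'\le\ell\chi v^2<1$.

- **Case $\varrho<1$.** Here $(q/q_*)^2=(H_*/\varrho+P)/(H_*+P)\le(1+1/\varrho)/2$. By (23),
$$\left(\frac{\zeta'}{\zeta_*'}\right)^2\le\frac{L^2\varrho(1+\varrho)}{2}\le\ell^2\chi v\,\frac{1+\min\{\varrho,\chi v^3\}}{2},\qquad \ell\le\frac{6-\chi-3v}{2}.$$
If $v\ge1$, then $2\ell+\chi+v\le4$. Hence $\ell^2\chi v\le1$, and the ratio is less than $1$.

  If $v<1$, put $u=3(1-v)$. The condition $v>v_0$ reads $\chi<1-u$. The function $\chi(3+u-\chi)^2$ increases on $0\le\chi\le1$, so $\ell^2\chi\le(1+u)^2(1-u)$. Also $v^3\le e^{-u}\le1/(1+u)$, so $(1+\chi v^3)/2\le1/(1+u)$. The squared ratio is at most $(1-u^2)v<1$.

This contradiction proves (21). Thus $H>0$ and $w$ decreases as long as $w>-1$, and the orbit does not crash. If it persisted, Lemma 4 would give $H\to0$ and $\sigma\to1$. That is impossible, since $H$ would be positive and eventually increasing by (11iii). The orbit therefore escapes through $w=-1$ with one node. ∎

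The numerical cutoff $4.2$ of [11] lies in the interval obtained for $\alpha_*$. The theorem also shows how the solutions disappear. At $\alpha_*$ every orbit escapes, escape is an open condition in $(b,\alpha)$, and small $b$ escape uniformly in $\alpha$. Hence the smallest $b$ giving a regular solution tends to infinity as $\alpha\uparrow\alpha_*$. An exact search over any bounded range of $b$ would therefore find a cutoff strictly below $\alpha_*$.

### 3.4 General couplings and higher powers

**Theorem 2.** *There are absolute constants $T_0,\varepsilon_0>0$ with the following property. If $f$ is smooth, $f(0)=0$, $f_T(0)=1$, and*
$$|f_T-1|+T|f_{TT}|\le\varepsilon_0\qquad\text{for }0\le T\le T_0,$$
*then there is a regular solution with exactly $n$ nodes for every $n\ge1$.*

*Proof.* In class S the conclusion follows from (15) and the Proposition. The solutions obtained have $b\le b_0$ and $y<1$. By Lemma 1, $y\le Cr^2$ for $r\le c$. Lemma 2 then gives $0\le T\le6y^2/r^2\le T_1$, with an absolute constant $T_1$.

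Set $T_0=2T_1$. Choose a smooth cutoff $\psi(T)$ equal to $1$ for $T\le T_1$ and to $0$ for $T\ge T_0$. For $f$ as in the theorem and $\varepsilon_0$ small, the function $\tilde f=T+\psi\cdot(f-T)$ is in class S. Its regular solutions have $T\le T_1$, where $\tilde f=f$. They therefore solve the equations for $f$. ∎

Theorem 2 covers the Lagrangians (1) for all $(\alpha_1,\alpha_2)$ in a neighborhood of the origin, with either sign. It also covers $f=T+\beta T^m/m!$, for any $m\ge2$, whenever
$$|\beta|\le\frac{\varepsilon_0\,(m-1)!}{m\,T_0^{m-1}}.$$
Thus no power of $T$ excludes regular solutions by its presence alone. The bound diverges as $m\to\infty$. In the normalization of (1), any fixed $\beta$ therefore admits the entire infinite family once $m$ is large enough.

## 4 Concluding remarks

We have determined which node numbers occur for regular magnetic solutions of the quadratic theory with $\alpha_1\ge0$. All occur below the coupling (19), and none occurs at or above it. The threshold is set by the scale invariant $T^2$ theory, which governs the solutions at large $b$. Near TEGR the infinite family survives every sufficiently small smooth deformation, including those by arbitrarily high powers of the torsion scalar.

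We have not computed $\varepsilon_0$ or $T_0$. Theorem 2 therefore does not decide the particular negative values of $\alpha_1$, or the nonzero values of $\alpha_2$, sampled in [11]. For negative couplings the equations can degenerate where $F+2TF_T=0$, so a different mechanism may end the family there. We have also not addressed uniqueness at fixed node number, stability, or solutions with electric fields.

## Appendix - Orbits which reach $N=0$

Here we prove Lemma 7.

### Class Q

Write $\Gamma=(2h-1)G$, where
$$G=\gamma(h)-\chi,\qquad \gamma(h)=\frac{h^2-1}{2h-1}.$$
Let $\nu=\chi/(1+2\chi)$, so that $\chi/3\le\nu\le\frac13$. At the center $G\to1$.

Where $G=0$ we have $1<h<2$ and $1-\chi=h(2-h)/(2h-1)$. Using $\dot\chi=\chi(1-\chi)\dot T/T$ and (12), we find there
$$\dot G=\frac{2(2-h)}{(2h-1)^2}\Big\{\kappa J+\big[2\nu h(2h-1)-(h-1)\kappa\big]N\Big\}, \tag{A.1}$$
with $\kappa=h^2-h+1-\nu h(h+1)$.

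Both coefficients in (A.1) are nonnegative. First, $\kappa\ge(2h^2-4h+3)/3>0$. Second, for $1\le h\le2$,
$$2\nu h(2h-1)\ge\tfrac23h(h^2-1)\ge(h-1)(h^2-h+1)\ge(h-1)\kappa.$$
Thus $\dot G\ge0$ when $G=0$ and $N\ge0$. Now $\dot G$ is a smooth function of $(h,\chi,y,J)$. Just before a first zero of $G$ it would therefore be bounded below by a constant multiple of $-G$. Gronwall's inequality excludes such a zero. Hence $\Gamma>0$, and so $h>1$, as long as $N\ge0$.

At $N=0$, equations (12ii) and (12iii) give
$$\dot y=\frac{2h-1-2\chi(2-h)}{(1+2\chi)(2h-1)}\,J+\frac{2\nu\Gamma}{2h-1}. \tag{A.2}$$
Since $\chi<\gamma(h)$ and $(2-h)(h-1)\le\frac14$,
$$2\chi(2-h)\le\frac{h+1}{2(2h-1)}\le1\le2h-1.$$
The first term of (A.2) is nonnegative and the second is positive. Hence $N$ crosses zero transversally.

### Class S

Here $\theta$, $\chi$ and $T\theta_T=(1-\theta)\chi-\theta$ are all $O(\varepsilon)$. While $N\ge0$, equations (12) give
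$$\dot\Gamma=-2hy\Gamma+O(J+N)+O(\varepsilon|\Gamma|), \tag{A.3i}$$
$$\dot N=-yJ+hyN+O\big(\varepsilon(J+N+|\Gamma|)\big). \tag{A.3ii}$$

*Step 1.* Let $E=w^2+w\dot w+\dot w^2+N/10$. We claim that $|\Gamma|<KE$ while $N\ge0$ and $|w|\le1$, provided that the absolute constant $K$ is large and $\varepsilon K$ is small.

Since $|\Gamma|\le4$, the claim holds near the center. At a first point of equality we have $0<E\le4/K$. Let $o(1)$ denote quantities which vanish uniformly as $K\to\infty$ and $\varepsilon K\to0$. At that point $w$, $\dot w$ and $N$ are $o(1)$, and $\sigma=-h+o(1)$. By (10), $Y=1+o(1)$, so $J\le3\dot w^2$. Equations (A.3) and (7iii) then give
$$|\Gamma|^{\textstyle\cdot}=(-2h+o(1))\,|\Gamma|,$$
$$\dot E+2hE\ge(2h-1)w^2+hw\dot w+\tfrac7{10}\dot w^2+\tfrac3{20}N-o(1)E.$$
The quadratic form in $(w,\dot w)$ is positive definite for $\frac34\le h\le2$, so $\dot E+2hE\ge cE$. Thus $|\Gamma|/E$ is strictly decreasing at its first point of equality with $K$, which is impossible. We now fix $K$.

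*Step 2.* Let the orbit crash at $\tau_0$, and put $R_0=R(\tau_0)>0$. Since $b\le b_0$, Lemma 1 gives $r(\tau_0)\ge c$, and so $Y(\tau_0)\ge c$.

Follow the orbit within $[\tau_0,\tau_0+1]$ for as long as $0\le N\le\frac12$ and $|w|\le1$. Equation (7iii) gives $R\le CR_0$. Step 1 and (A.3ii) give
$$\dot N\le-J/4+3N+C\varepsilon R_0^2. \tag{A.4}$$
In particular $N=O(\varepsilon)$, so (13) applies and $-1\le H\le-Y/2$. It follows that $Y\le2$, $J\ge\dot w^2$ and $1-w^2\ge c$. The orbit can therefore reach neither $N=\frac12$ nor $|w|=1$.

If $N$ did not become negative, (A.4) could be integrated over the whole interval, giving
$$0\le N(\tau_0+1)\le-c\int_{\tau_0}^{\tau_0+1}\dot w^2\,d\tau+C\varepsilon R_0^2. \tag{A.5}$$

The integral is at least $cR_0^2$. To see this, note that $U=w/R_0$ solves $\ddot U=\sigma\dot U-pU$, with $|\sigma|\le2$, $c\le p\le1$ and unit initial data. If $\int\dot U^2d\tau$ could be made arbitrarily small, the bound on $\ddot U$ would force $\dot U\to0$ and $|U|\to1$ uniformly. Integrating the equation over the interval would then contradict $p\ge c$.

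For small $\varepsilon$ the right side of (A.5) is therefore negative, a contradiction. Hence $N$ becomes negative before $|w|$ reaches $1$. ∎
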